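# Linking and causality beyond global hyperbolicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chernov conjectured that Legendrian linking of skies detects causality in causally simple spacetimes. We disprove this in every dimension $n\ge3$, with explicit metrics on $\mathbb R^n$ whose spaces of light rays are Hausdorff and overtwisted. We prove that the conjecture does hold in the interior of every globally hyperbolic spacetime with nonempty lightconvex timelike boundary. We also disprove the conjecture of Bautista, Ibort, Lafuente and Low that strongly causal, null pseudoconvex spacetimes are causally simple.

## 1. Introduction

Let $M$ be a strongly causal spacetime of dimension $n\ge3$. Its *rays* (unparametrized inextendible null geodesics) form a possibly non-Hausdorff contact manifold $(\mathcal N,\xi)$. A variation field $J$ along a ray $\gamma$ lies in $\xi$ when $g(\gamma',J)=0$. The rays through $p$ form a Legendrian sphere $S_p$, the *sky* of $p$. The space $\mathcal N$ is Hausdorff exactly when $M$ is *null pseudoconvex*, meaning that null geodesic segments with endpoints in a compact set stay in a compact set [L].

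Penrose and Low asked whether causality can be read from the linking of skies. Chernov and Nemirovski proved the resulting conjectures of Low and of Natário–Tod.

**Theorem CN** ([CN2, Thm. 10.4], [CN1, Thm. B]). *In a globally hyperbolic spacetime with noncompact Cauchy surface, a link of skies of two causally related events is never Legendrian isotopic to a link of skies of two causally unrelated events. For $n=3$ the links are not even smoothly isotopic.*

Chernov proposed extending this to *causally simple* spacetimes, that is, causal ones in which all the sets $J^\pm(p)$ are closed. A spacetime is *refocusing* if, for some $p$ and every sufficiently small neighbourhood $O$ of $p$, all rays through some point outside $O$ enter $O$.

**Conjecture** ([Ch, Conj. 3.4]). *The Legendrian assertion of Theorem CN holds in every causally simple spacetime whose underlying manifold admits no refocusing causally simple metric.*

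**Previous results.** Chernov proved the conjecture for isotopies consisting of skies. He also proved it assuming suitable embeddings of $M$ and $\mathcal N$ into a globally hyperbolic spacetime and its space of rays. Hedicke and Suhr [HSu] showed that such embeddings need not exist and that $\mathcal N$ can be non-Hausdorff. They suggested that exotic contact structures might occur. Hedicke [H] showed that $\mathcal N$ is standard for star-shaped causally simple subsets of Minkowski space.

Herrera and Sánchez [HS] studied globally hyperbolic spacetimes with timelike boundary. They proved that lightconvexity of the boundary, causal simplicity of the interior and Hausdorffness of $\mathcal N$ are equivalent. They proposed "causally simple with Hausdorff $\mathcal N$" as a new step of the causal ladder.

To my knowledge Chernov's conjecture has remained open. We show that it fails on this new step, and holds in the class that motivated the step.

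**Theorem A.** *For every $n\ge3$ there is a smooth causally simple metric on $\mathbb R^n$ with the following properties.*

1. *$\mathcal N$ is Hausdorff.*
2. *The complement of every compact subset of $\mathcal N$ is overtwisted.*
3. *There are events $p,q_0,q_1$, with $q_0$ causally unrelated to $p$ and $q_1\in I^+(p)$, such that $S_{q_0}$ and $S_{q_1}$ are Legendrian isotopic in $\mathcal N\setminus S_p$.*

*Moreover, $\mathbb R^n$ admits no refocusing causally simple metric. Hence Chernov's conjecture is false in every dimension $n\ge3$.*

For $n=3$ the example is a geodesically complete pp-wave satisfying the dominant energy condition.

**Theorem B.** *Let $M$ be the interior of a smooth globally hyperbolic spacetime of dimension $n\ge3$ with nonempty lightconvex timelike boundary. Then both assertions of Theorem CN hold in $M$.*

This covers anti-de Sitter space, and the asymptotically anti-de Sitter spacetimes of [HS, §4.3] whose conformal extension is smooth and globally hyperbolic.

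Bautista, Ibort, Lafuente and Low [BILL, §1] conjectured that strong causality and null pseudoconvexity imply causal simplicity. The best previous counterexample [HMSSS] concerns the weaker hypothesis of pseudoconvexity for *maximizing* geodesics. We disprove the conjecture itself.

**Theorem C.** *For every $n\ge3$ there is a real-analytic, geodesically complete, causally continuous metric on $\mathbb R^n$ that is pseudoconvex for all causal geodesics but is not causally simple.*

**Method.** We use Eisenhart's correspondence between mechanical trajectories and light rays of pp-waves, whose causal theory was developed by Minguzzi [Mi]. We perturb the harmonic oscillator in two ways. An odd subquadratic term restores compactness at resonance, in the spirit of the Landesman–Lazer and Ahmad–Lazer–Paul conditions. An asymmetric quadratic term then produces a Legendrian unknot violating Bennequin's inequality. The overtwisted $h$-principle does the unlinking.

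Besides standard causality theory [BEE], we use the following results.

* **[El]** A Legendrian knot bounding a disc in a tight contact 3-manifold has $\mathrm{tb}\le-1$.
* **[BEM, Thm. 1.2]** Fix a contact structure near a closed set with connected complement, and an overtwisted disc in that complement. The inclusion of contact structures with these data into almost contact structures with these data is a weak homotopy equivalence.
* **[BEM, Cor. 1.4]** Every contact open ball embeds in every overtwisted manifold of the same dimension.
* **[CMP, Thm. 1.1]** Let $\lambda_{ot}=\cos r\,dz+r\sin r\,d\theta$ on $\mathbb R^3$. Then $\lambda_{ot}+\frac12\sum(h_i\,dy_i-y_i\,dh_i)$ defines an overtwisted structure on $\mathbb R^3\times\mathbb R^{2k}$.

## 2. The metric

Put $k=n-3$, $\alpha=15/8$ and $x_+=\max(x,0)$. Fix a smooth even function $\chi:\mathbb R\to[0,1]$, nondecreasing in $|x|$, equal to $0$ for $|x|\le1$ and to $1$ for $|x|\ge2$. In coordinates $(x,u,v,y)\in\mathbb R^3\times\mathbb R^k$, define

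$$g=dx^2-2\,du\,dv-2V\,du^2+\rho^2|dy|^2,\qquad \rho^2=v^2+h^2,\qquad h=1+\tfrac12x^2,$$

$$V=\tfrac12x^2+\varepsilon\,\chi(e^{-8u}x)\Big(\tfrac12(2+\sin u)\,x_+^2+e^u\operatorname{sgn}(x)|x|^\alpha\Big).$$

Here $\varepsilon>0$ is small and fixed, and $\partial_v$ is future directed. The function $\rho$ comes from the known conformal embedding of the harmonic plane wave into the Einstein static universe.

Write $U=V-x^2/2$ and $\Gamma=V-xV_x/2$. Both vanish near $x=0$. Rescaling $x$ by $e^{8u}$ shows that, globally,

$$|U_{xx}|\le C\varepsilon,\qquad |U_x|\le C\varepsilon|x|,\qquad |U|\le C\varepsilon x^2. \tag{1}$$

On bounded $u$-intervals,

$$\Gamma=\tfrac{\varepsilon}{16}e^u\operatorname{sgn}(x)|x|^\alpha+O(1),\qquad |\Gamma|\le C|x|^\alpha. \tag{2}$$

For $k=0$, geodesics with constant $u$ are straight lines. The others are obtained by quadrature from $\ddot x=-V_x$, so (1) gives completeness. Also $\mathrm{Ric}=V_{xx}\,du^2$ with $V_{xx}>0$, which gives the dominant energy condition.

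### Causal curves

A future causal vector is either a positive multiple of $\partial_v$ or has $du>0$. Dots will denote $u$-derivatives. Put

$$m=\rho^2|\dot y|^2,\qquad z=v-\tfrac12x\dot x.$$

A curve parametrized by $u$ is causal when $\dot v\ge\frac12(\dot x^2+m)-V$. In that case

$$\rho^2\frac{d}{du}\big(u+\arctan(v/h)\big)\ge z^2+\tfrac12\dot x^2+h-hU.$$

Thus $2u+\arctan(v/h)$ is a temporal function for any potential with $V\le x^2$. In particular $g$ is strongly causal.

Let $K\subset\mathbb R^3$ be compact. Integrating the causal inequality and using $\rho\ge1$ gives the following fact.

$(*)$ *For such causal curves with endpoints in $K\times\mathbb R^k$, a bound on $|x|$ implies bounds on $|v|$ and on $\int|\dot y|\,du$.*

### The limit oscillator

Large solutions of $\ddot x=-V_x$ are governed by

$$\ddot\phi+\phi+\varepsilon(2+\sin u)\phi_+=0. \tag{3}$$

An *arch* of a nonzero solution is an interval between consecutive zeros. Its *weight* is the integral of $e^u|\phi|^\alpha$ over it. Put

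$$W(\phi;s,t)=\int_s^te^u\operatorname{sgn}(\phi)|\phi|^\alpha\,du.$$

**Lemma 1.** *For small $\varepsilon$:*

1. *Negative arches have length $\pi$. The positive arch starting at $u$ has length $d(u)\in(3\pi/4,\pi)$. The function $d$ is continuous and $2\pi$-periodic, and $d(0)<d(\pi)$.*
2. *Each arch has at least twice the weight of the preceding one.*
3. *If $\phi(t)=0$ and $[s,t]$ contains an arch, then $W(\phi;s,t)$ has the sign of $\phi$ on the last arch. Its absolute value is at least half the weight of that arch.*

*Proof.* Part 1 follows from Sturm comparison, which gives in particular $d(0)<\pi/\sqrt{1+2\varepsilon}<d(\pi)$. The ratio of consecutive weights equals $e^\pi$ when $\varepsilon=0$. For either initial sign it depends continuously on $\varepsilon$ and on the starting point modulo $2\pi$. This gives part 2. Part 3 is then the alternating sum estimate. ∎

Let $\phi_s^\pm$ solve (3) with $\phi(s)=0$ and $\dot\phi(s)=\pm1$. Let $x$ solve $\ddot x=-V_x$ with $x(s)=0$ and $\dot x(s)=\pm P$. As $P\to\infty$, uniformly for bounded times,

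$$x/P\to\phi_s^\pm\ \text{ and }\ \partial_Px\to\phi_s^\pm\ \text{ in }C^1,\qquad P^{-\alpha}\int_a^b\Gamma\,du\to\tfrac\varepsilon{16}W(\phi_s^\pm;a,b). \tag{4}$$

The first and third limits follow from continuous dependence and (2). For the second, $D=\partial_Px-x/P$ has zero initial data and satisfies $\ddot D+V_{xx}D=(V_x-xV_{xx})/P=o(1)$.

### Null geodesics

The $v$-lines are rays, which we call *vertical*. Along any other ray, the derivative $\mu$ of $u$ with respect to an affine parameter is positive. Put $\sigma=\log\rho$ and $F=\sigma_x+\sigma_v\dot x$. The geodesic equations say that $\eta=\mu\rho^2\dot y$ is constant and that

$$\dot\mu=-\sigma_vm\mu,\qquad \ddot x=-V_x+mF,\qquad \dot v=\tfrac12(\dot x^2+m)-V. \tag{5}$$

Since $m=|\eta|^2/(\mu\rho)^2$, it follows that

$$\dot m=m\big(\sigma_v(m-\dot x^2+2V)-2\sigma_x\dot x\big),\qquad \dot z=-\Gamma+\tfrac12m(1-xF). \tag{6}$$

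Note that $|\sigma_v|\le1/\rho$, $|\sigma_x|\le|x|/\rho$ and $x^2\le2\rho$. Define

$$A=1+z^2+\tfrac14x^2m,\qquad B=\dot x^2+x^2+m.$$

Our choice of $\rho$ gives the identity $v-xv\sigma_x+(x^4/4-v^2-1)\sigma_v=0$. Using it with (5) and (6) yields

$$\frac{d(\mu A)}{du}=\mu\big(-2z\Gamma+\tfrac12x^2m\sigma_vU\big),\qquad \frac{d(\mu B)}{du}=2\mu\,(m\sigma_vU-\dot xU_x). \tag{7}$$

Formulas (5)–(7) hold for any potential.

## 3. Hausdorffness and causal simplicity

Let $g_j$ be the metric obtained by replacing $V$ with

$$V_j=V-\chi(x/j)\,Q,\qquad Q=\tfrac12\big(x^2+\varepsilon(2+\sin u)x_+^2\big).$$

Then $V_j\le V$, with equality for $|x|\le j$. The corresponding functions $U_j,\Gamma_j$ satisfy, uniformly in $j$,

$$|U_j|\le Cx^2,\qquad |\partial_xU_j|\le C|x|,\qquad \Gamma_j=\Gamma+\tfrac{x}{2j}\chi'(x/j)\,Q\ge\Gamma.$$

Each $g_j$ is globally hyperbolic. Indeed, for fixed $j$, timelike curves with endpoints in a compact set satisfy

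$$\int\dot x^2\le C(1+\max|x|^\alpha),\qquad \max x^2\le C\Big(1+\int\dot x^2\Big).$$

Since $\alpha<2$, this bounds $x$. By $(*)$ the causal diamonds are relatively compact, which suffices in a strongly causal spacetime.

**Proposition 2.** *Let $K\subset\mathbb R^3$ be compact, and let $\gamma_j$ be segments with endpoints in $K\times\mathbb R^k$. Suppose that either*

*(a) every $\gamma_j$ is a null geodesic of $g$, or*

*(b) every $\gamma_j$ is an achronal null geodesic of $g_j$.*

*Then $|x|$ is bounded along the $\gamma_j$, uniformly in $j$.*

*Proof.* Suppose that $\max|x|\to\infty$ along a subsequence. We pass to further subsequences freely. The segments are nonvertical and their $u$-ranges are bounded. Constants are independent of $j$. In case (b), Steps 1–4 are read with $V_j$ and $\Gamma_j$.

*Step 1: normalization.* At the initial point, $B$ is bounded away from zero. Otherwise the initial data would converge to those of a solution with $x\equiv0$ and $m\equiv0$, and continuous dependence would keep $x$ small.

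Normalize the affine parameter so that $\mu B=1$ initially. Then $\mu$, $\mu A$ and $|\eta|$ are initially bounded. By (7) and Gronwall's inequality, along the whole segment

$$C^{-1}\le\mu B\le C,\qquad |\eta|\le C. \tag{8}$$

*Step 2: the start of a large excursion.* Let $M_j=\min(j,\max|x|)$. The running maximum of $|x|$ is Lipschitz and grows from $\sqrt{M_j}$ to $M_j$ in bounded time. So at some time $s$ during this growth, its logarithmic derivative is at least $c\log M_j$. Put $L=|x(s)|$ and $R=|\dot x(s)|$. Then

$$|x|\le L\le j\ \text{ up to time }s,\qquad x(s)\dot x(s)>0,\qquad L\to\infty,\qquad L=o(R).$$

Up to time $s$, (2) and (8) give $\sqrt\mu\,|\Gamma|\le CL^{7/8}$. Hence (7) gives $\sqrt{\mu A}\le CL^{7/8}$. At time $s$ we therefore have $m\le4A/L^2\le CL^{-1/4}B$, and so

$$B(s)=(1+o(1))R^2,\qquad |z(s)|\le CL^{7/8}R=o(R^\alpha),\qquad v(s)=(\tfrac12+o(1))LR. \tag{9}$$

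*Step 3: the $y$-motion is negligible.* For $u\ge s$ define

$$b(u)=\min\big\{\tfrac18R\,(L+R(u-s)),\ R^{8/5}\big\}.$$

By (9), $\rho>b$ at $s$. At the final endpoint $\rho$ is bounded, whereas $b\to\infty$. So there is a first time $\tau>s$ with $\rho=b$. For each fixed $a\ge2$,

$$\int_s^\tau\rho^{-a}\,du\le CR^{-2}(RL)^{1-a}+CR^{-8a/5}=o(R^{-a-1}). \tag{10}$$

By (5) and (8), $|d(\mu^2)/du|\le C\rho^{-3}$. Since $\mu(s)$ is comparable to $R^{-2}$, (10) shows that $\mu$ stays comparable to $R^{-2}$ on $[s,\tau]$. On that interval, therefore,

$$|x|+|\dot x|\le CR,\qquad m\le CR^4\rho^{-2},\qquad |F|\le CR/\rho,\qquad |xF|\le CR\rho^{-1/2}.$$

Now (5), (6) and (10) give

$$\int_s^\tau|\ddot x+V_x|=o(R),\qquad \int_s^\tau|\dot z+\Gamma|=o(R^{3/2}),\qquad \int_s^\tau|\dot y|=o(R^{-1}). \tag{11}$$

*Step 4: the end of the excursion.* Choose a small fixed $s_0>0$. For $s\le u\le\min(\tau,s+s_0)$, (11) gives $\dot x=\dot x(s)+O(Rs_0)+o(R)$ and $|x|\le L+CRs_0$. Thus $\dot v\ge R^2/4$ there, so $\rho\ge v\ge2b$. Consequently $\tau-s\ge s_0$.

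At $\tau$ we have $\rho\le R^{8/5}$. Hence $|x(\tau)|\le CR^{4/5}$ and $|z(\tau)|\le CR^{9/5}=o(R^\alpha)$. With (9) and (11), this gives

$$\int_s^\tau\Gamma\,du=o(R^\alpha). \tag{12}$$

By (11) and Arzelà–Ascoli, $x/R$ subconverges in $C^1$ to a function $\phi$ on a nondegenerate interval $[s_\infty,\tau_\infty]$. It vanishes at both ends, and $|\dot\phi(s_\infty)|=1$.

*Step 5: case (a).* Here $\phi$ solves (3). By (2) and (12), $W(\phi;s_\infty,\tau_\infty)=0$. This contradicts Lemma 1(3).

*Step 6: case (b).* If $R/j\to\infty$, then $\partial_xV_j=o(R)$ along the curve. So $\ddot\phi=0$, which is impossible. We may therefore assume $R\le Cj$.

If $\phi\ge0$, then $\Gamma_j\ge\Gamma$ and (2) contradict (12). So $\phi$ is negative between two of its zeros. For $-CR\le x\le0$ we have $x\,\partial_xV_j\le x^2+o(R^2)$. Integrating by parts and using (11) gives $\int\dot\phi^2\le\int\phi^2$ between those zeros. By Wirtinger's inequality, $\tau_\infty-s_\infty\ge\pi$.

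We now join the points of $\gamma_j$ at times $s$ and $\tau$ by a timelike curve. Let $\tilde y$ be affine, and let

$$\tilde x=\delta R\sin\frac{\pi(u-s)}{\tau-s}+\text{an affine function},$$

both with the required endpoint values. The affine term is $o(R)$. For a small fixed $\delta>0$ we have $|\tilde x|\le j$. Since $Q\ge\frac12(1+\varepsilon)x^2$ for $x\ge0$,

$$\int_s^\tau\big(\tfrac12\dot{\tilde x}^2-V(\tilde x,u)\big)\,du\le-cR^2.$$

Define $\tilde v$ by $\dot{\tilde v}=\frac12\dot{\tilde x}^2-V(\tilde x,u)+E$, choosing the constant $E$ to match the endpoint values. Those values are $o(R^2)$, so $E\ge c'R^2$. Along the new curve $\rho=O(R^2)$, and hence $\rho^2|\dot{\tilde y}|^2=o(R^2)$ by (11). The curve is therefore timelike for $g_j$, contradicting achronality. ∎

**Corollary 3.** *The metric $g$ is causally simple and $\mathcal N$ is Hausdorff. The $y$-translations act freely and properly on $\mathcal N$.*

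*Proof.* By strong causality, null geodesic segments in a fixed compact set have bounded Euclidean length. They therefore subconverge, with their tangent directions.

Suppose that $\gamma_j\to\gamma$ and $y_j\cdot\gamma_j\to\gamma'$ in $\mathcal N$. Choose two points on $\gamma_j$ witnessing these convergences. By Proposition 2(a) and $(*)$, the segments between them stay in a compact set. So $y_j$ subconverges to some $y$, and $\gamma'=y\cdot\gamma$. Taking $y_j=0$ gives Hausdorffness, and the general case gives properness. The action is free because it preserves the temporal function.

Next let $q\in\partial I^+(p)$ with $q\ne p$. The future $I_j^+(p)$ for $g_j$ is contained in $I^+(p)$, and each point of $I^+(p)$ lies in $I_j^+(p)$ for large $j$. On a future timelike curve starting at $q$ we therefore find $q_j\in\partial I_j^+(p)$ with $q_j\to q$.

By global hyperbolicity, $p$ is joined to $q_j$ by an achronal null geodesic of $g_j$. By Proposition 2(b) and $(*)$, these segments stay in a compact set, on which $g_j=g$ for large $j$. A limit segment joins $p$ to $q$. So $J^+(p)$ is closed. The same argument applies to $J^-(p)$. ∎

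## 4. The space of rays is overtwisted

**Proposition 4.** *For every compact $\mathcal C\subset\mathcal N$, the complement $\mathcal N\setminus\mathcal C$ contains an overtwisted disc.*

### Proof for $n=3$

We may assume that $\mathcal C$ consists of all rays meeting a compact set $K\subset\mathbb R^3$.

*Step 1: a cylinder.* The nonvertical rays form an open subset $\mathbb R^3\subset\mathcal N$, with coordinates $(x,\dot x,z)$ evaluated at $u=0$. Writing $x+i\dot x=re^{i\theta}$, the contact form $J\mapsto-g(\dot\gamma,J)$ becomes

$$\lambda=dv-\dot x\,dx=dz+\tfrac12r^2d\theta.$$

On the cylinder $Z_R=\{r=R\}$ use the coordinates $(\psi,z)$, where $\psi=\theta+2z/R^2$ modulo $2\pi$. Then $\lambda|_{Z_R}=\frac12R^2d\psi$, so the lines $\psi=\text{const}$ are Legendrian.

Along rays $\dot z=-\Gamma$. By (1) and (2), there is a constant $C_K$ such that for all $R\ge1$,

$$\mathcal C\cap\{r\le R\}\subset\{|z|\le C_KR^\alpha\}. \tag{13}$$

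*Step 2: a strip through the vertical rays.* Let $\Sigma(w,u)$ be the ray through $(0,u,0)$ with direction $w\partial_x+w^2\partial_u+\frac12\partial_v$. It is vertical for $w=0$, and otherwise has $\dot x(u)=1/w$.

The vector $\partial_w\Sigma$ is nonzero and tangent to a sky. The vector $\partial_u\Sigma$ is positively transverse to $\xi$, because $-g(\gamma',\partial_u)=\frac12$. So $\Sigma$ is an immersion, and it is injective on $w=0$.

Let $I=[2\pi l-1,\,2\pi l+4\pi]$, where the large integer $l$ is fixed in Step 3. Since $\mathcal N$ is Hausdorff, $\Sigma$ embeds $[-\delta,\delta]\times I$ for small $\delta$. If $I$ misses $u(K)$, we can arrange that the image misses $\mathcal C$.

By (4), after decreasing $\delta$, we have $\partial r/\partial|w|<0$ for $0<|w|\le\delta$, and $r\to\infty$ as $w\to0$. For large $R$, the part of the strip outside $\{r<R\}$ is therefore

$$\Sigma_R=\{w_-(u)\le w\le w_+(u)\},\qquad w_-<0<w_+.$$

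It meets $Z_R$ transversally, along the curves $\beta_\pm(u)=\Sigma(w_\pm(u),u)$. These are positively transverse to $\xi$, so $\psi$ increases strictly along both.

*Step 3: the boundary curves.* Let $\hat\phi_u^\pm$ be the positive multiple of $\phi_u^\pm$ whose value and derivative at $0$ form a unit vector. Let $\theta_\pm(u)$ be a continuous argument of this vector. By (4), uniformly on $I$ as $R\to\infty$,

$$\psi(\beta_\pm(u))\to\theta_\pm(u),\qquad R^{-\alpha}z(\beta_\pm(u))\to\tfrac\varepsilon{16}W(\hat\phi_u^\pm;0,u). \tag{14}$$

The arch of $\hat\phi_u^+$ ending at $u$ is negative, and that of $\hat\phi_u^-$ is positive. By Lemma 1(2), their weights tend to infinity with $u$. Using Lemma 1(3), fix $l$ so large that, for all large $R$,

$$z<-C_KR^\alpha\ \text{ on }\beta_+,\qquad z>C_KR^\alpha\ \text{ on }\beta_-. \tag{15}$$

The functions $\theta_\pm$ are nondecreasing by (14). Moreover $\theta_\pm(u')\equiv\theta_\pm(u)$ modulo $2\pi$ exactly when $u'$ is a zero of $\phi_u^\pm$ crossed in the same direction as $u$. So $\theta_\pm$ increase strictly. Starting from $u$, they complete one turn at

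$$\kappa_+(u)=u+d(u)+\pi,\qquad \kappa_-(u)=u+\pi+d(u+\pi).$$

By Lemma 1(1), $\kappa_+-\kappa_-$ is negative at $2\pi l$ and positive at $2\pi l+\pi$. On the interval between these points, the times at which $\psi\circ\beta_\pm$ complete one turn are continuous and converge uniformly to $\kappa_\pm$. By the intermediate value theorem, for large $R$ there are $u_1<u_2$ such that **both** $\beta_+$ and $\beta_-$ make exactly one $\psi$-turn on $[u_1,u_2]$.

Applying (14) and Lemma 1(3) to the two arches in this turn gives

$$z(\beta_+(u_2))<z(\beta_+(u_1)),\qquad z(\beta_-(u_2))>z(\beta_-(u_1)). \tag{16}$$

*Step 4: a Legendrian unknot.* Let $\ell_\pm\subset Z_R$ be the segment of constant $\psi$ from $\beta_\pm(u_1)$ to $\beta_\pm(u_2)$. Let $a_i=\Sigma_R\cap\{u=u_i\}$. Then

$$\mathcal K=a_1\cup\ell_+\cup a_2\cup\ell_-$$

is a Legendrian knot with four corners.

Each curve $\beta_\pm([u_1,u_2])\cup\ell_\pm$ is a simple closed curve on $Z_R$. By (15), it bounds a properly embedded disc $D_\pm$ in the solid half-cylinder $\{r\le R,\ \mp z>C_KR^\alpha\}$. Hence

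$$D=D_+\cup\big(\Sigma_R\cap\{u_1\le u\le u_2\}\big)\cup D_-$$

is an embedded piecewise smooth disc with boundary $\mathcal K$. By (13) and Step 2, it misses $\mathcal C$.

*Step 5: $\mathrm{tb}(\mathcal K)=0$.* The vector $\partial_w\Sigma$ points into the solid cylinder at $\beta_+$ and out of it at $\beta_-$. Both pairs $(\beta_\pm',\partial_z)$ are positive for $d\psi\wedge dz$. So the frames $(\partial_w\Sigma,\beta_\pm',\partial_z)$ have opposite contact orientations. It follows that $-\partial_z$ at $\beta_+$ and $+\partial_z$ at $\beta_-$ point to the *same* side of the strip.

We can therefore choose a vector field $Y$ near $\mathcal K$, positively transverse to $\xi$ and tangent to $Z_R$, such that:

* along $a_2$, it is tangent to the strip, and so points out of $D$;
* along $a_1$, it is transverse to the strip, and equals $\beta_\pm'\mp\partial_z$ at the endpoints $\beta_\pm(u_1)$.

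Push $\mathcal K$ slightly along $Y$. The result stays outside $\{r<R\}$, and the pushed arcs $a_1,a_2$ miss $D$.

The pushed arc $\ell_+$ lies in $Z_R$, at slightly larger $\psi$. It could meet $D$ only along the initial part of $\beta_+$. But it starts just below $\beta_+$, and by (16) it runs downwards. So it misses $D$. Likewise, the pushed arc $\ell_-$ starts just above $\beta_-$ and runs upwards.

Thus a contact push-off of $\mathcal K$ misses $D$, and $\mathrm{tb}(\mathcal K)=0$. Legendrian smoothing of corners preserves the knot type and $\mathrm{tb}$ [OP, §3]. By [El], $\mathcal N\setminus\mathcal C$ is overtwisted. ∎

### Proof for $n\ge4$

Translations act properly by contactomorphisms, so any overtwisted disc can be moved off $\mathcal C$. It suffices to find one.

Let $\mathcal N^3\subset\mathcal N$ be the space of rays in the totally geodesic subspace $y=0$. We have just shown that it is overtwisted. By [BEM, Cor. 1.4], any bounded ball $O\subset(\mathbb R^3,\ker\lambda_{ot})$ embeds in $\mathcal N^3$, together with a neighbourhood of its closure.

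The rays with $\eta=0$ form $\mathcal N^3\times\mathbb R^k$, a submanifold of codimension $k$ transverse to $\xi$. Over $O$, choose a complement to its tangent bundle inside $\xi$. Since the action is free and proper, a slice tangent to this complement gives an equivariant open embedding

$$O\times B^k_\delta\times\mathbb R^k\hookrightarrow\mathcal N.$$

The pulled-back structure has an invariant contact form $\lambda'+\sum h_i\,dy_i$, with $\lambda'$ and $h_i$ defined on $O\times B_\delta^k$. Along $O\times\{0\}$ we have $h_i=0$ and, after normalization, $\lambda'=\lambda_{ot}$. The contact condition makes the $dh_i$ independent there, so we take the $h_i$ as coordinates on the slice.

The forms $(1-t)\lambda'+t\lambda_{ot}+\sum h_i\,dy_i$ agree along $\{h_1=\dots=h_k=0\}$. They are contact along this set, since their volume forms there are a fixed multiple of $\lambda_{ot}\wedge d\lambda_{ot}\wedge\prod(dh_i\wedge dy_i)$. Gray's vector field is translation invariant and vanishes on this set. Its flow therefore gives a contact embedding of

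$$\Big(O\times B^k_{\delta'}\times\mathbb R^k,\ \lambda_{ot}+\sum h_i\,dy_i\Big)$$

into $\mathcal N$, for some $\delta'>0$. The rescaling $(h_i,y_i)\mapsto(ch_i,y_i/c)$ makes $\delta'$ arbitrarily large.

So every relatively compact open subset of $(\mathbb R^{3+2k},\lambda_{ot}+\sum h_i\,dy_i)$ embeds in $\mathcal N$. The Reeb flow of $\lambda_{ot}$ is complete, and flowing for time $\frac12\sum h_iy_i$ identifies this manifold with the overtwisted manifold of [CMP]. An overtwisted disc is compact, so $\mathcal N$ contains one. ∎

## 5. Unlinking causally related skies

The next lemma is a form of the known flexibility of Legendrians with overtwisted complement, going back to Dymara and Murphy. We derive the version we need from [BEM].

**Lemma 5.** *Let $\Lambda\subset\mathcal N$ be a closed Legendrian. Let $f_{t,s}:S^{n-2}\to\mathcal N$, for $t,s\in[0,1]$, be a smooth family of embeddings. Suppose that every $f_{t,0}$ is Legendrian, that $f_{0,s}$ and $f_{1,s}$ are independent of $s$, and that every $f_{t,1}$ misses $\Lambda$. Then $f_{0,0}$ and $f_{1,0}$ are Legendrian isotopic in $\mathcal N\setminus\Lambda$.*

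*Proof.* Let $\Lambda_0$ be the image of $f_{0,0}$. Contact and smooth isotopy extension give compactly supported diffeomorphisms $\Phi_{t,s}$ with $\Phi_{t,s}f_{0,0}=f_{t,s}$. We can arrange that $\Phi_{t,0}$ is contact, $\Phi_{0,s}=\mathrm{id}$ and $\Phi_{1,s}=\Phi_{1,0}$. Cutting off the generator of $\Phi_{t,1}$ gives an isotopy $\Psi_t$, compactly supported in $\mathcal N\setminus\Lambda$, that equals $\Phi_{t,1}$ near $\Lambda_0$.

By Proposition 4, choose an overtwisted disc $\Delta$ missing $\Lambda$, $\Lambda_0$ and all these supports. Let $\Omega$ be a connected, relatively compact open set containing all of them. Consider contact and almost contact structures that contain $\Delta$ and equal $\xi$ near $\Lambda\cup(\mathcal N\setminus\Omega)$. Call such a structure *special* if it also equals $\xi$ near $\Lambda_0$. The Legendrians have codimension at least two, so [BEM, Thm. 1.2] applies with or without this extra condition.

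The path $\xi_t=\Psi_t^*\xi$ has special endpoints. Near $\Lambda_0$, the family $\Phi_{t,s}^*\xi$ deforms it to the constant path, relative to its endpoints. By homotopy extension, $\xi_t$ is homotopic relative to its endpoints to a path of special almost contact structures. The two weak equivalences then show that it is homotopic, through paths of contact structures with the same endpoints, to a path $\xi_t'$ of special contact structures.

Gray's theorem, with parameter $t$, gives diffeomorphisms $G_t$ with $G_t^*\xi_t=\xi_t'$. They equal the identity near $\Lambda$, and $G_0=G_1=\mathrm{id}$. Then $\Psi_tG_tf_{0,0}$ is the required isotopy. ∎

**Proof of Theorem A(3).** Let $p$ be the origin. We consider points $q=(x_*,T,v,0)$ with $T\in[T_0,T_1]=[3\pi/4,5\pi/4]$. A ray joining $p$ to $q$ has $\eta=0$. It therefore corresponds to a *connecting solution*

$$\ddot x=-V_x,\qquad x(0)=0,\qquad x(T)=x_*,$$

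whose action $\mathcal A=\int_0^T(\frac12\dot x^2-V)\,du$ equals $v$.

*Step 1: a path with two crossings.* Fix $T_*\in(d(0),\pi)$. Both $\phi_0^+(T_*)$ and $\phi_0^-(T_*)$ are negative. By (4), $x(T_*)$ is bounded above over all solutions with $x(0)=0$. Choose $x_*$ above this bound, so that there is no connecting solution at $T=T_*$.

Write $(X,P)=(x(0),\dot x(0))$ for an arbitrary solution. By (1), uniformly,

$$\partial_Xx(T)=\cos T+O(\varepsilon),\qquad \partial_Px(T)=\sin T+O(\varepsilon).$$

So the condition $x(T)=x_*$ determines a smooth function $X=X_T(P)$, with $X_T'=-\tan T+O(\varepsilon)$. At each of $T_0$ and $T_1$ there is thus exactly one connecting solution, and $X_{T_0}'>0>X_{T_1}'$.

Consider a sequence of connecting solutions with $|P|\to\infty$. By (4), after passing to a subsequence, either $P\to+\infty$ and $T\to d(0)$, or $P\to-\infty$ and $T\to\pi$. Since

$$\mathcal A=\tfrac12x_*\dot x(T)-\int_0^T\Gamma\,du,$$

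the action tends to $-\infty$ in the first case and to $+\infty$ in the second. Hence the actions are bounded above for $T\le T_*$ and bounded below for $T\ge T_*$.

For large $v_*$, let $q_t$, $t\in[0,1]$, traverse the following polygon in the $(T,v)$-plane smoothly, stopping only at its corners:

$$(T_0,-v_*)\to(T_0,v_*)\to(T_*,v_*)\to(T_*,-v_*)\to(T_1,-v_*)\to(T_1,v_*).$$

Then $S_{q_t}$ meets $S_p$ exactly twice: once on the first edge and once on the last.

Because $T_0<\pi$, (1) and Wirtinger's inequality bound below the action of *all* curves from $0$ to $x_*$ on $[0,T_0]$. So $q_0$ is causally unrelated to $p$ for large $v_*$. On the other hand, $q_1$ is reached from $p$ by a nonvertical null geodesic followed by a vertical one. So $q_1\in I^+(p)$.

*Step 2: cancelling the crossings for $n=3$.* Use the coordinates $(X,Z;P)=(x,v;\dot x)$ at $u=0$. In this chart $S_p$ is $\{X=Z=0\}$, and $S_{q_t}$ is the graph of

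$$\Theta(t,P)=\big(X_T(P),\ v-\mathcal A_T(P)\big).$$

Here $\mathcal A_T(P)$ is the action of the solution with initial data $(X_T(P),P)$. The map $\Theta:[0,1]\times\mathbb R\to\mathbb R^2$ has exactly two zeros. Its Jacobian with respect to $(P,t)$ equals $X_T'\,dv/dt$ at each, so they are nondegenerate and have opposite signs.

Thus $\Theta$ has winding number zero around a large rectangle. Consequently there is a smooth map $H$, compactly supported in $(0,1)\times\mathbb R$, such that $\Theta+H$ has no zeros. Replacing the graph of $\Theta(t,\cdot)$ by that of $(\Theta+sH)(t,\cdot)$ gives a family as in Lemma 5, with $\Lambda=S_p$.

*Step 3: $n\ge4$.* On the open set of rays crossing $u=0$ transversally, add the coordinates $(Y;\Pi)=(y;\dot y)$ at $u=0$. The equations for $x$ and $v$ are quadratic in $\eta$, and $\dot y=\eta/(\mu\rho^2)$. So, for bounded $P$, a neighbourhood $E_t$ in $S_{q_t}$ of the three-dimensional sky is a graph over $(P,\Pi)$. On it, $Y=0$ if and only if $\Pi=0$.

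Modify $E_t$ by adding $s\,(1-\chi(|\Pi|/\delta))\,H(t,P)$ to $(X,Z)$. For $s=1$ the resulting sphere misses $S_p$: where $\Pi\ne0$ we have $Y\ne0$, and where $\Pi=0$ we have $\Theta+H\ne0$.

These spheres are embedded for small $\delta$. Otherwise, letting $\delta\to0$, we would obtain a ray of some $S_{q_t}\setminus E_t$ with $\Pi=0$ and $(t,P)\in\operatorname{supp}H$. Such a ray belongs to the three-dimensional sky, and hence to $E_t$, a contradiction. Lemma 5 now applies. ∎

## 6. No refocusing on $\mathbb R^n$

The following lemma completes the proof of Theorem A.

**Lemma 6.** *No causally simple metric on $\mathbb R^n$, $n\ge3$, is refocusing.*

*Proof.* Suppose the metric refocuses at $p$. Take diamonds $O_j=I^+(a_j)\cap I^-(b_j)$ shrinking to $p$, and points $q_j\notin O_j$ all of whose rays enter $O_j$.

No subsequence of $q_j$ tends to $p$ (compare [K, Prop. 3.7]). Indeed, suppose $q_j$ is close to $p$ and, say, $q_j\notin I^+(a_j)$. Then $q_j$ lies on the future light cone of a nearby point $a'\le a_j$, and the corresponding generator misses $O_j$.

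So we can fix a causally convex, globally hyperbolic neighbourhood $O$ of $p$ missing all $q_j$, with a spacelike Cauchy surface through $p$. For large $j$, each ray through $q_j$ crosses this surface exactly once, near $p$. By connectedness of the sky, after passing to a subsequence and possibly reversing time, all crossings lie to the future of $q_j$.

The bundle of future null directions is $\mathbb R^n\times S^{n-2}$. The map sending a direction at $q_j$ to the direction at the crossing is homotopic, along the rays, to the identity of $S^{n-2}$. It is therefore onto. Hence every ray through $p$ is a limit of rays through $q_j$. Conversely, any sequence of rays through the $q_j$ subconverges to a ray through $p$.

Choose $c,c'\in O$ before $p$ on two different rays. They are limits of points of $J^+(q_j)$. Every ray through $p$ enters $I^+(c)\cup I^+(c')$ immediately after $p$. Since the chronological relation is open, for large $j$ every future ray from $q_j$ enters $I^+(q_j)$.

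It follows that $J^+(q_j)\setminus I^+(q_j)$ is bounded. By causal simplicity this set is $\partial I^+(q_j)$. But $I^+(q_j)$ and its complement are both unbounded, by strong causality. This is impossible, because the exterior of a ball in $\mathbb R^n$ is connected. ∎

## 7. Proof of Theorem B

We embed the part of $\mathcal N$ swept by a given isotopy into the space of rays of a globally hyperbolic spacetime. This is a version of Chernov's embedding strategy in which the target depends on the isotopy.

By [AFS, Thm. 1.1], after a conformal change, the spacetime with boundary is $\overline M=\mathbb R\times\overline S$ with $g=-dt^2+g_t$. The slices are Cauchy hypersurfaces.

Suppose that $(S_p,S_q)$ is isotopic to $(S_{p'},S_{q'})$, where $p,q$ are causally related and $p',q'$ are not. Move the later of $p',q'$ down its $t$-line until $t(p')=t(q')$. The pair stays unrelated, so we may assume this equality.

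Choose a compact $K\subset M$ whose interior contains the four events and a causal curve between $p$ and $q$, and meets every ray swept by the isotopy. Choose $T$ with $K\subset\{|t|<T\}$.

Within $|t|\le T$, the rays through $K$ lie in a compact subset of $\overline M$. By lightconvexity, a null geodesic tangent to $\partial M$ stays in $\partial M$ [HS, Thm. 1.1]. So rays through $K$ that reach the boundary do so transversally. Their segments in $|t|\le T$ form a compact family, so the transversality is uniform.

Attach an infinite collar to $\overline S$, obtaining a noncompact manifold $S'$, and put $X=\mathbb R\times S'$. Identify $X\setminus M$ with $\partial M\times[0,\infty)_r$, preserving $t$, so that $\partial_r$ is the outward unit normal along $\partial M$. Let $g_\infty=g|_{\partial M}+dr^2$, and let $\tilde g$ be any smooth tensor extending $g$. Define

$$g_\delta=g\ \text{ on }\overline M,\qquad g_\delta=g_\infty+(1-\chi(r/\delta))(\tilde g-g_\infty)\ \text{ for }r\ge0.$$

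We have $\tilde g-g_\infty=O(r)$. So on compact subsets of the collar, $g_\delta\to g_\infty$ uniformly as $\delta\to0$, with bounded Christoffel symbols.

A ray through $K$ leaving $M$, in either time direction, thus changes its velocity by only $O(\delta)$ in the layer $0\le r\le2\delta$. For small $\delta$ it keeps moving outwards. Beyond the layer the metric is a product, so the ray never returns. Within $|t|\le T$, all the extended rays lie in a compact set $K'\supset K$ independent of small $\delta$.

Fix such a $\delta$, for which $g_\delta$ is Lorentzian and $dt$ is timelike near $K'$. Outside a neighbourhood of $K'$, interpolate the lapse, shift and spatial metric to those of $-dt^2+g'$, where $g'$ is complete on $S'$. The result agrees with this product outside a compact set and has $t$ as a temporal function. It is globally hyperbolic with Cauchy slices $S'$, and so is its restriction $X_T$ to $|t|<T$.

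Extending rays defines a local contactomorphism from the set of rays of $M$ meeting $\operatorname{int}K$ to $\mathcal N(X_T)$. It is injective, because each extended ray meets $M$ only along the original ray. It takes skies of points of $\operatorname{int}K$ to skies.

The given isotopy therefore becomes an isotopy of links in $\mathcal N(X_T)$. In $X_T$, the events $p,q$ are causally related, while $p',q'$ lie on one slice and are unrelated. This contradicts Theorem CN, in both the Legendrian case and the smooth case $n=3$. ∎

## 8. Proof of Theorem C

On $\mathbb R^3\times\mathbb R^{n-3}$ take

$$g=dx^2+|dy|^2-2\,du\,dv-2V\,du^2,\qquad 2V=x^2-(1+x^2)^{3/4}.$$

Since $V''$ is bounded, $g$ is geodesically complete. The temporal function of §2 and observation $(*)$ still apply. Since $V$ is bounded below, $\partial_u+c\,\partial_v$ is a complete timelike Killing field for large $c$. So the spacetime is reflecting [CJ], and hence causally continuous.

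*Pseudoconvexity.* Consider nonvertical causal geodesic segments with endpoints in a compact set. They satisfy $\ddot x=-V'$ and $\dot v\ge\frac12\dot x^2-V$. If $\Delta u\le1$, the inequality $\Delta v\ge\frac12\int(\dot x^2-x^2)\,du$ bounds $x$.

Suppose $\Delta u\ge1$. Since $V-xV'/2\le-\frac18|x|^{3/2}$, integration by parts gives

$$\Delta v\ge\big[\tfrac12x\dot x\big]+\tfrac18\int|x|^{3/2}\,du.$$

If $R=\max(|x|+|\dot x|)\to\infty$, then $x/R$ subconverges to a nonzero solution of $\ddot\phi=-\phi$. The right side is then at least $cR^{3/2}-CR$, contradicting the boundedness of $\Delta v$. So $x$ is bounded, and by $(*)$ the segments stay in a compact set.

*Failure of causal simplicity.* Let $p$ be the origin. For $T>\pi$, the action of $x=R\sin(\pi u/T)$ on $[0,T]$ tends to $-\infty$ as $R\to\infty$. So $(0,T,0,0)\in I^+(p)$, and $q=(0,\pi,0,0)$ lies in the closure of $J^+(p)$.

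By Wirtinger's inequality, a timelike curve from $p$ to $(0,\pi,v,0)$ requires $v\ge\pi/2$. If $q$ were in $J^+(p)$, appending a vertical segment would give a causal curve from $p$ to $(0,\pi,1,0)$ that is not a null geodesic. That point would then lie in $I^+(p)$, although $1<\pi/2$. Hence $J^+(p)$ is not closed. ∎
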